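\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Rop}{Rop}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Ropelength without a Curvature Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thickness of a knot is limited by its radius of curvature and by the length of its shortest double normal. This paper shows that the second quantity alone determines the ropelength of a knot type up to an absolute constant. If all double normals of a $C^1$ knot have length at least $1$, then its type can be tied with unit thickness and with length at most a constant times the volume of its unit neighborhood. In particular, only finitely many knot types admit a given bound on the ratio of the longest double normal to the shortest. We also show that two such knots at Hausdorff distance less than $1/4$ are isotopic. The proofs combine Morse theory for a smoothed distance function with normal surface theory.
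\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A standard geometric measure of the complexity of a knot type is its ropelength, the least length of rope of radius $1$ in which it can be tied. For an embedded closed curve $K\subset\R^3$, the \emph{thickness} $\tau(K)$ is the supremum of the radii of embedded normal tubes about $K$. The \emph{ropelength} $\Rop[K]$ of the knot type $[K]$ is the infimum of $\Len/\tau$ over its representatives. A tube can fail to be embedded because the curve bends too sharply or because two strands come too close. The second failure is detected by the \emph{double normals} of $K$, the chords perpendicular to $K$ at both ends. Write $d(K)$ for the length of the shortest double normal, also called the doubly critical self-distance, and $R(K)$ for the infimal radius of curvature. Litherland, Simon, Durumeric and Rawdon \cite{LSDR} proved that
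\begin{equation}\label{eqn:thickness}
\tau(K)=\min\{R(K),\,d(K)/2\};
\end{equation}
see \cite{CKS} for curves of class $C^{1,1}$.

Several results bound the complexity of a knot by the ratio of its length to some notion of thickness. It is shown in \cite{LSDR} that a bound on $\Len/\tau$ leaves finitely many knot types, and Buck and Simon \cite{BS} bound the crossing number by a constant times $\Rop^{4/3}$. O'Hara \cite{OHara} obtained finiteness without a curvature bound, assuming a lower bound on all chords that are perpendicular to $K$ at \emph{one} end. That hypothesis is much stronger than a lower bound on $d(K)$, as long ellipses show. Kusner and Sullivan \cite{KS} weakened the curvature term by introducing the thicknesses $\sigma_k=\min\{kR,d\}$, and they conjectured that reasonable values of $k$ give the same ropelength. Cantarella, Fu, Kusner and Sullivan \cite{CFKS} treat stronger curvature constraints, but set the weaker ones aside because these let the rope overlap itself at sharp bends.

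This leaves the question of what remains when the curvature term is deleted altogether. The quantity $d(K)$ records only the critical points of the distance function on $K\times K$, and it allows arbitrarily close approaches of the curve to itself that are not critical. To our knowledge, it was not known whether a bound on $\Len(K)/d(K)$ leaves finitely many knot types. We show that deleting the curvature term changes ropelength by at most a constant factor. Let $N_r(K)$ denote the closed $r$-neighborhood of $K$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that every $C^1$ knot $K\subset\R^3$, with $d=d(K)$, satisfies
\[
\Rop[K]\le C\,\frac{\Vol N_d(K)}{d^3},\qquad
\Rop[K]\le C\,\frac{\Len(K)}{d},\qquad
\Rop[K]\le C\left(\frac{\diam K}{d}\right)^{3}.
\]
For every knot type $\mathcal K$,
\[
\frac1C\,\Rop\mathcal K\ \le\ \inf_{K\in\mathcal K}\frac{\Len(K)}{d(K)}\ \le\ \frac12\,\Rop\mathcal K .
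\]
Further, if $K_0$ and $K_1$ are $C^1$ knots whose Hausdorff distance is less than $\frac14\min\{d(K_0),d(K_1)\}$, then $[K_0]=[K_1]$.
\end{thm}

These statements are proved as Theorem \ref{thm:rope}, Corollary \ref{cor:compare} and Theorem \ref{thm:rigid}. The two theorems there use only those double normals that are diameters of open balls missing $K$. Since the diameter of $K$ is the length of its longest double normal, the third inequality bounds the knot type in terms of the ratio of two double normals, with no assumption on length. Our constant $C$ is very large, and we do not decide whether the infimum above is exactly $\frac12\Rop\mathcal K$.

The last statement of Theorem \ref{thm:main} may be compared with reconstruction theorems in computational topology. Those based on the weak feature size, such as \cite{CL}, assume that the distance function to $K$ has no critical points near $K$ outside $K$ itself. Our hypothesis excludes only the critical points that lie midway between two nearest points of $K$. Others may occur, and the topology of $N_r(K)$ may change as $r$ grows. However, Morse theory for functions of minimum type \cite{GR} suggests that the remaining critical points attach only $2$-handles and $3$-handles. In the complement of a nontrivial knot, such handles can do nothing except create and fill in balls.

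The paper is arranged as follows. Section \ref{sec:back} collects the facts we need about curves, tori and triangulations. In Section \ref{sec:smooth} we make the handle picture precise by smoothing the distance function, and we obtain a solid torus, possibly with balls removed, that has $K$ as its core and approximates $N_r(K)$. Its boundary need not have bounded geometry. In Section \ref{sec:bounded} we therefore choose a triangulation of space whose edges cross this boundary a bounded number of times, and we normalize. In Section \ref{sec:rope} we apply a theorem of Lackenby and Schleimer on core curves to obtain the ropelength bounds. The strategy of normalizing a torus and then finding a short core comes from Lackenby's work on satellite knots \cite{Lsat}. Section \ref{sec:rigid} proves the statement on Hausdorff distance.

\section{Background}\label{sec:back}

A \emph{knot} is an unoriented $C^1$ embedded circle in $\R^3\subset S^3$. As usual in dimension three, we pass freely between smooth and piecewise linear submanifolds.

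\subsection{Double Normals and Thickness}

\begin{defn}\label{def:bottleneck}
A \emph{bottleneck} of a knot $K$ is a segment $[p,q]$, with $p\ne q$ in $K$, such that the open ball with diameter $[p,q]$ is disjoint from $K$. Let $b(K)\in(0,\infty]$ be the infimum of the lengths of the bottlenecks.
\end{defn}

Every bottleneck is a double normal, and short chords of a $C^1$ knot are nearly tangent to it. A chord realizing the diameter is also a double normal. Hence
\[
0<d(K)\le b(K)\qquad\text{and}\qquad d(K)\le \diam K\le \tfrac12\Len(K).
\]
The following lemma will allow us to assume that $K$ is smooth.

\begin{lem}\label{lem:approx}
Let $K$ be a knot and let $\beta<b(K)$. Every smooth knot $K'$ that is sufficiently $C^1$-close to $K$ satisfies $[K']=[K]$ and $b(K')>\beta$.
\end{lem}

\begin{proof}
The first assertion is standard. If the second fails, there are knots $K_j\to K$ with bottlenecks $[p_j,q_j]$ of length at most $\beta+1/j$. These lengths are bounded away from $0$, because short chords of the $K_j$ are uniformly close to being tangent. A subsequence converges to a chord $[p,q]$ of $K$ of length at most $\beta$. If the open ball with diameter $[p,q]$ contained a point of $K$, then the open ball with diameter $[p_j,q_j]$ would contain a point of $K_j$ for large $j$. So $[p,q]$ is a bottleneck, which contradicts $\beta<b(K)$.
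\end{proof}

We call a locally finite linear triangulation of $\R^3$ \emph{periodic} if it is invariant under translation by $3\Z^3$. Barycentric subdivisions of a periodic triangulation are periodic.

\begin{lem}\label{lem:round}
For each periodic triangulation $\mathcal S$ there are $\tau_0,\ell_0>0$ with the following property. Every simple closed edge path $J$ in $\mathcal S$ with $m$ edges is isotopic to a $C^{1,1}$ knot in $N_1(J)$ of thickness at least $\tau_0$ and length at most $\ell_0m$.
\end{lem}

\begin{proof}
Let $\ell_0$ bound the edge lengths. By periodicity there is $a\in(0,1)$ such that disjoint simplices are at distance at least $a$, and distinct edges at a vertex make an angle of at least $a$. Replace each corner of $J$ by a tangent circular arc of radius $\rho$, where $\rho=\rho(a)$ is small enough that the arc lies within $a/10$ of the vertex. This is an isotopy, and it does not increase length.

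Assign to each point of the new curve the vertex or edge it came from. Two points assigned to disjoint simplices are at distance at least $4a/5$. Any other two points lie on a convex plane arc that turns through an angle less than $\pi$, so they do not span a double normal. By \eqref{eqn:thickness}, we may take $\tau_0=\min\{\rho,2a/5\}$.
\end{proof}

\subsection{Tori in Knot Complements}

Recall that $S^3\setminus K$ is irreducible, and that the boundary of a tubular neighborhood of $K$ is incompressible in $S^3\setminus K$ unless $K$ is trivial; see \cite{Hatcher}.

\begin{defn}\label{def:tube}
A torus in $S^3\setminus K$ is \emph{peripheral} if it bounds a solid torus $V$ with core $K$. A closed embedded surface in $S^3\setminus K$ is \emph{admissible} if it is the disjoint union of one peripheral torus and finitely many spheres. A \emph{punctured tube} about $K$ is obtained from such a $V$ by removing the interiors of finitely many disjoint closed balls in $\Int V\setminus K$. We call these balls the \emph{punctures}.
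\end{defn}

A peripheral torus carries a curve that links $K$. Hence it is not contained in any ball disjoint from $K$.

\begin{lem}\label{lem:tori}
Let $F$ be an admissible surface for $K$, with peripheral torus $T=\partial V$.
\begin{enumerate}
\item The closure of the component of $S^3\setminus F$ containing $K$ is a punctured tube about $K$.
\item Let $F'$ be obtained from $F$ by surgery along a disk $D\subset S^3\setminus K$ with $D\cap F=\partial D$. Then either $F'$ is admissible, or $K$ is trivial and $F'$ consists of spheres.
\item Every torus in $\Int V\setminus K$ that separates $K$ from $T$ is peripheral.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each sphere of $F$ bounds a ball in $S^3\setminus K$. This ball does not contain $T$, so it is disjoint from $T$. Any two of these balls are nested or disjoint. The closure in question is $V$ minus the interiors of the maximal balls lying in $V$.

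(2) Surgery on a sphere produces two spheres, so suppose that $\partial D\subset T$. If $\partial D$ is essential in $T$, then $K$ is trivial and the surgery turns $T$ into a sphere. Otherwise $\partial D$ bounds a disk $D'\subset T$, and $D\cup D'$ bounds a ball in $S^3\setminus K$. This ball does not contain $T\setminus D'$, which carries a curve linking $K$. So the surgery turns $T$ into a sphere together with a torus that is isotopic to $T$ across the ball.

(3) Such a torus is homologically nontrivial in $V\setminus K\cong T\times[0,1)$. It is incompressible there, since a compression would give a homologically nontrivial sphere. A closed incompressible surface in a product is isotopic to a level surface \cite[\S3]{Wald}.
\end{proof}

\subsection{Normal Surfaces and Core Curves}

A closed surface in a triangulated $3$-manifold is \emph{normal} if it meets each tetrahedron in standard triangles and quadrilaterals. We use the normalization procedure of Kneser and Haken in the following form; see \cite[\S3.3]{Matveev}.

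\begin{prop}\label{prop:normal}
Let $F$ be a closed embedded surface in general position with respect to a triangulation, and let $Z$ be the union of the tetrahedra that meet $F$. Then $F$ can be turned into a normal surface by finitely many moves of the following kinds: surgery along a disk in $Z$, isotopy supported in $Z$, and deletion of a sphere contained in a tetrahedron. No move increases the number of intersections with any edge.
\end{prop}

Each of these moves preserves the class of the surface in $H_2(Z;\Z/2)$.

The following theorem is derived from Lackenby's work \cite{Lcore}.

\begin{thm}[{Lackenby--Schleimer \cite[Theorem 6.14]{LS}}]\label{thm:core}
Every triangulated solid torus has a core curve that is a subcomplex of its $51$st iterated barycentric subdivision.
\end{thm}

\section{Smoothed Distance Functions}\label{sec:smooth}

Throughout this section $K$ is smooth. Put $f(x)=\dist(x,K)$ and $g=f^2/2$, and let $\Pi(x)\subset K$ be the set of points of $K$ nearest to $x$. We replace $g$ by its usual soft minimum approximation.

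\begin{defn}\label{def:smooth}
For $\eps>0$, define the \emph{smoothed distance function} $g_\eps:\R^3\to\R$ by
\[
g_\eps(x)=-\eps\log\int_K e^{-|x-y|^2/(2\eps)}\,ds(y).
\]
Let $\nu_{x,\eps}$ be the probability measure on $K$ whose density with respect to arclength is
\begin{equation}\label{eqn:density}
y\mapsto\exp\left(\frac{g_\eps(x)-|x-y|^2/2}{\eps}\right).
\end{equation}
\end{defn}

Let $m_{x,\eps}\in\R^3$ be the mean of $\nu_{x,\eps}$ and let $\Sigma_{x,\eps}$ be its covariance matrix. Differentiating under the integral gives
\begin{equation}\label{eqn:derivs}
\nabla g_\eps(x)=x-m_{x,\eps},\qquad \Hess g_\eps(x)=I-\eps^{-1}\Sigma_{x,\eps}.
\end{equation}

\begin{lem}\label{lem:conv}
The functions $g_\eps$ have the following properties.
\begin{enumerate}
\item We have $g_\eps\ge g-\eps\log\Len(K)$ everywhere, and $g_\eps\to g$ uniformly on compact sets as $\eps\to0$.
\item If $x_k\to x$ and $\eps_k\to0$, then every weak limit of the measures $\nu_{x_k,\eps_k}$ is supported in $\Pi(x)$. If moreover $\Pi(x)=\{y\}$, then $\nabla g_{\eps_k}(x_k)\to x-y$.
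\end{enumerate}
\end{lem}

\begin{proof}
The lower bound follows from $|x-y|\ge f(x)$. Integrating only over an arc of length $\eps$ that starts at a point of $\Pi(x)$ gives $g_\eps(x)\le (f(x)+\eps)^2/2-\eps\log\eps$. This proves (1).

On a compact subset of $K\setminus\Pi(x)$, the numerator in \eqref{eqn:density} is, by (1), at most a negative constant for all large $k$. So the densities tend to $0$ uniformly there. This proves the first part of (2), and the second follows from \eqref{eqn:derivs}.
\end{proof}

The hypothesis on bottlenecks enters through the next proposition.

\begin{prop}\label{prop:index}
Let $0<r_0<s<b(K)/2$. For all sufficiently small $\eps$, the Hessian of $g_\eps$ has at least two negative eigenvalues at every critical point $x$ with $r_0\le f(x)\le s$.
\end{prop}

\begin{proof}
Otherwise there are $\eps_k\to0$ and critical points $x_k$ of $g_{\eps_k}$ in this region at which the Hessian has at most one negative eigenvalue. By \eqref{eqn:derivs}, the measure $\nu_{x_k,\eps_k}$ has mean $x_k$, and the second largest eigenvalue of its covariance matrix is at most $\eps_k$. Pass to a subsequence along which $x_k\to x$ and the measures converge weakly to a probability measure $\nu$ on $K$.

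Then $\nu$ has mean $x$, and its covariance matrix has rank at most $1$. Hence $\nu$ is supported on a line through $x$. By Lemma \ref{lem:conv}, it is also supported in $\Pi(x)$, which lies on the sphere of radius $f(x)>0$ about $x$. The line meets this sphere in two antipodal points $p$ and $q$. Both belong to the support of $\nu$, since the mean is $x$. The open ball bounded by the sphere misses $K$. So $[p,q]$ is a bottleneck of length $2f(x)\le 2s<b(K)$, a contradiction.
\end{proof}

We can now describe the sublevel sets of $g_\eps$.

\begin{thm}\label{thm:tube}
Let $0<r<b(K)/2$. For each $\eps>0$, choose a regular value $c_\eps$ of $g_\eps$ with $|c_\eps-r^2/2|\le\eps$, and put $U_\eps=\{g_\eps\le c_\eps\}$. Given $0<r'<r<r''$, the following hold for all sufficiently small $\eps$.
\begin{enumerate}
\item We have $N_{r'}(K)\subset\Int U_\eps$ and $U_\eps\subset N_{r''}(K)$.
\item Either $U_\eps$ is a punctured tube about $K$, or $K$ is trivial and $U_\eps$ is simply connected.
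\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Lemma \ref{lem:conv}(1). For (2), fix $r_0>0$ with $3r_0<\min\{\tau(K),r\}$, and fix $s\in(r,b(K)/2)$.

On the compact shell $\{r_0\le f\le3r_0\}$, nearest points are unique, so $\nabla g_\eps\to\nabla g$ uniformly by Lemma \ref{lem:conv}(2). For small $\eps$, therefore, $g_\eps$ has positive derivative along the normal rays of $K$ in this shell. Also $g_\eps<2r_0^2$ where $f\le r_0$, and $g_\eps>2r_0^2$ where $f\ge3r_0$. Thus $2r_0^2$ is a regular value, and $N=\{g_\eps\le2r_0^2\}$ is a tubular neighborhood of $K$.

For small $\eps$, the compact region $U_\eps\setminus\Int N$ lies in $\{r_0\le f\le s\}$. Make a $C^2$-small perturbation of $g_\eps$, supported in the interior of this region, so that it becomes a Morse function there. Having two negative Hessian eigenvalues is an open condition. So by Proposition \ref{prop:index}, every critical point of the perturbed function in the region has index $2$ or $3$. Hence $U_\eps$ is obtained from $N$ by attaching $2$-handles and $3$-handles inside $\R^3$. In particular it is connected.

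Attaching a $2$-handle changes the boundary by surgery along a disk that misses $K$. Attaching a $3$-handle deletes a boundary sphere. We start from the admissible surface $\partial N$ and apply Lemma \ref{lem:tori}(2) repeatedly. Either $\partial U_\eps$ is admissible, or $K$ is trivial and $\partial U_\eps$ consists of spheres. In the first case $U_\eps$ is a punctured tube, by Lemma \ref{lem:tori}(1). In the second case it is $S^3$ minus finitely many balls.
\end{proof}

\begin{rem}
The second alternative occurs. An equilateral triangle with slightly rounded corners has no bottleneck, and its large neighborhoods are balls.
\end{rem}

\section{Tubes of Bounded Complexity}\label{sec:bounded}

In this section $K$ is a smooth nontrivial knot with $b(K)>600$. We write $F_r=\{f=r\}$, and $\mathcal H^2$ denotes two-dimensional Hausdorff measure. Our goal is a solid torus with core type $[K]$ that lies near $K$ and is a subcomplex of a triangulation independent of $K$.

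\subsection{Choosing a Triangulation}

Although $K$ may be very long in a small ball, the level sets $F_r$ have bounded local area. This is a familiar property of boundaries of unions of equal balls, and we include the proof.

\begin{lem}\label{lem:area}
If $r\ge200$ and $B$ is a closed ball of radius $2$, then $\mathcal H^2(F_r\cap B)\le240\pi$.
\end{lem}

\begin{proof}
Let $e$ be one of the six signed coordinate vectors. Let $F^e$ be the set of $x\in F_r\cap B$ for which some $y\in\Pi(x)$ satisfies $\langle y-x,e\rangle\ge r/2$. These six sets cover $F_r\cap B$.

Take $x,x'\in F^e$, ordered so that $v=x'-x=te+v^\perp$ has $t\ge0$, where $v^\perp\perp e$. Choose $y\in\Pi(x)$ as above. From $|x'-y|\ge r=|x-y|$ and $|v|\le4$ we get
\[
\tfrac r2\,t-r|v^\perp|\le\langle v,y-x\rangle\le\tfrac12|v|^2\le2(t+|v^\perp|).
\]
Hence $t\le3|v^\perp|$. So $F^e$ is the graph of a $3$-Lipschitz function over a subset of a disk of radius $2$, and $\mathcal H^2(F^e)\le10\cdot4\pi$.
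\end{proof}

Let $\mathcal T$ be the $\Z^3$-invariant triangulation of $\R^3$ that divides each unit cube into six tetrahedra around a main diagonal. Its edges have length at most $\sqrt3$, and $14$ edges meet at each vertex. Fix $\eta\in(0,1/10)$ so small that moving finitely many vertices, each by at most $\eta$, and extending affinely over simplices always gives a homeomorphism $h$ of $\R^3$ isotopic to the identity. We call $h(\mathcal T)$ a \emph{perturbation} of $\mathcal T$.

\begin{lem}\label{lem:grid}
There is an absolute constant $M$ for which the following holds. There exist $r\in[200,250]$ and a perturbation $\mathcal T'$ of $\mathcal T$ such that:
\begin{enumerate}
\item no vertex of $\mathcal T'$ lies in $F_r$;
\item if $x\in F_r$ lies on an edge of $\mathcal T'$, then $\Pi(x)$ is a single point $y$, and $x-y$ is not perpendicular to the edge;
\item every edge of $\mathcal T'$ meets $F_r$ in at most $M$ points.
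\end{enumerate}
\end{lem}

\begin{proof}
Move each vertex of $\mathcal T$ in $N_{260}(K)$ to an independent, uniformly distributed point of the $\eta$-ball about it, and fix all other vertices. An edge with a fixed endpoint misses $N_{251}(K)$, so only edges with two random endpoints matter.

The function $f$ is Lipschitz, hence differentiable almost everywhere. At a point $x\notin K$ of differentiability, $\Pi(x)$ is a single point $y$ and $\nabla f(x)=(x-y)/f(x)$. By Fubini's theorem, with probability one $f$ is differentiable at almost every point of each random edge. Fix such an outcome and an edge. Consider the endpoints of the edge, the points on it where $f$ is not differentiable, and the points where the derivative of $f$ along it vanishes. By the one-dimensional area formula, $f$ maps this set to a null set. So (1) and (2) hold for almost every $r$. By Fubini's theorem again, we may fix $r\in[200,250]$ for which (1) and (2) hold with probability one.

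For a random edge $e$, let $n_e$ be the number of points of $e\cap F_r$. The edge always lies in a fixed ball $B$ of radius $2$. Put $E=F_r\cap B$. Orthogonal projection does not increase $\mathcal H^2$ counted with multiplicity \cite[2.10.11]{Federer}, so every nonzero vector $u$ satisfies
\[
\int_{\R^3}\#\bigl([v,v+u]\cap E\bigr)\,dv\le|u|\,\mathcal H^2(E).
\]
The difference $u$ of the endpoints of $e$ has length at most $2$ and ranges over a ball of radius $2\eta$. Writing $\omega(t)$ for the volume of a ball of radius $t$, Lemma \ref{lem:area} gives
\[
\mathbb E[n_e]\le A:=\frac{\omega(2\eta)}{\omega(\eta)^2}\cdot2\cdot240\pi .
\]

We now fix the vertices one at a time, by the method of conditional expectations. Fixing a vertex changes the conditional expectation of $n_e$ only for the $14$ edges at that vertex. By Markov's inequality, with probability at least $1/2$ none of these conditional expectations grows by a factor greater than $28$. Almost surely, the conditional probability of (1) and (2) remains equal to one. Choose a position with both properties and continue. Each edge is affected twice, so at the end $n_e\le28^2A$ for all $e$. Take $M$ to be an integer at least $28^2A$.
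\end{proof}

\subsection{Normalizing the Tube}

\begin{prop}\label{prop:complex}
There is a periodic triangulation $\mathcal S$, independent of $K$, that has a subcomplex contained in $N_{270}(K)$ which is a punctured tube about a knot isotopic to $K$.
\end{prop}

\begin{proof}
Take $r$ and $\mathcal T'=h(\mathcal T)$ from Lemma \ref{lem:grid}. Since $r<b(K)/2$ and $K$ is nontrivial, Theorem \ref{thm:tube} shows that for small $\eps$ the set $U_\eps$ is a punctured tube about $K$. Its boundary $F=\{g_\eps=c_\eps\}$ is admissible and lies in $\{199\le f\le251\}$.

For small $\eps$, the surface $F$ misses the vertices of $\mathcal T'$ and meets each edge transversely in at most $M$ points. Indeed, let $x$ be a point of $F_r$ on an edge. By Lemma \ref{lem:grid}(2) and Lemma \ref{lem:conv}(2), there is an interval about $x$ in the edge on which the derivative of $g_\eps$ along the edge does not vanish for any small $\eps$. So $F$ meets that interval at most once. Outside these finitely many intervals, $|g-r^2/2|$ is bounded away from $0$ on the $1$-skeleton, so there are no other intersections. After a small isotopy, $F$ is also transverse to the faces.

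Let $Z$ be the union of the tetrahedra of $\mathcal T'$ that meet $F$. Then $Z\subset\{197\le f\le253\}$, so $Z$ is disjoint from $K$. Apply Proposition \ref{prop:normal} to obtain a normal surface $F'\subset Z$ meeting each edge at most $M$ times. Since $K$ is nontrivial, Lemma \ref{lem:tori}(2) shows that every move preserves admissibility. By Lemma \ref{lem:tori}(1), the closure $U'$ of the component of $S^3\setminus F'$ containing $K$ is a punctured tube about $K$.

A path from $K$ to a point outside $N_{260}(K)$ has endpoints outside $Z$, and its mod $2$ intersection number with $F$ is $1$. Since $F'$ and $F$ are homologous mod $2$ in $Z$, the path meets $F'$. Hence $U'\subset N_{260}(K)$.

Now apply $h^{-1}$, so that the boundary of $h^{-1}(U')$ is normal with respect to $\mathcal T$. An ambient isotopy preserving every simplex makes its intersection points evenly spaced along each edge and its arcs straight in each face. There are at most $M$ points on each edge. So, up to translation by $\Z^3$ and isotopy fixing the boundary of the tetrahedron, only finitely many systems of normal disks can occur in a tetrahedron. Choose once and for all a piecewise linear model of each system, and isotope the surface to agree with these models.

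The $\Z^3$-translates of the models project to finitely many compact polyhedra in $\R^3/3\Z^3$. Choose a subdivision of the triangulation induced by $\mathcal T$ in which all of them are subcomplexes, and let $\mathcal S$ be its lift to $\R^3$. It depends only on $M$. The resulting copy of $U'$ is a subcomplex of $\mathcal S$. No point has moved by more than $\eta+\sqrt3$, so this copy lies in $N_{270}(K)$.
\end{proof}

The punctures may have large volume, and they may contain the point at infinity. So instead of filling them in, we connect them to the outside.

\begin{lem}\label{lem:drill}
Let $U$ be a subcomplex of a periodic triangulation that is a punctured tube, obtained from the solid torus $V$. Then some subcomplex of the second barycentric subdivision of $U$ is a solid torus ambient isotopic to $V$ in $S^3$.
\end{lem}

\begin{proof}
Restrict the triangulation to a large finite subcomplex forming a ball around $U$, and cone off its boundary to triangulate $S^3$. Let $P_0=S^3\setminus\Int V$. Suppose $P_j$ has been defined and some puncture is not contained in it. Choose a shortest edge path in $U$ from $P_j$ to the union of the remaining punctures. This path meets $P_j$ only in its first vertex, and it meets the remaining punctures only in its last vertex. Let $P_{j+1}$ be the union of $P_j$, the path, and the puncture at its end. Then $P_{j+1}$ collapses to $P_j$.

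The last polyhedron $P$ of this sequence contains $S^3\setminus\Int U$ and collapses to $P_0$. Its second derived neighborhood is therefore a regular neighborhood of $P_0$, and so is ambient isotopic to $P_0$ with a collar attached \cite[Chapter 3]{RS}. The closure of the complement of this neighborhood is the required solid torus.
\end{proof}

\section{Ropelength Bounds}\label{sec:rope}

\begin{thm}\label{thm:rope}
There is an absolute constant $C$ with the following property. Let $K$ be a knot and let $w$ be a real number with $0<w\le b(K)$. Then $N_w(K)$ contains a $C^{1,1}$ knot $K^*$ with $[K^*]=[K]$ and
\[
\tau(K^*)\ge\frac wC,\qquad \frac{\Len(K^*)}{\tau(K^*)}\le C\,\frac{\Vol N_w(K)}{w^3}.
\]
\end{thm}

\begin{proof}
The set $N_w(K)$ contains a ball of radius $w$. If $K$ is trivial, take $K^*$ to be a round circle of radius $w/2$ in that ball.

Suppose $K$ is nontrivial. The statement is invariant under scaling, so let $w=1000$. By Lemma \ref{lem:approx}, there is a smooth knot $K'$ of the same type with $b(K')>600$ and $N_{300}(K')\subset N_w(K)$. By Proposition \ref{prop:complex} and Lemma \ref{lem:drill}, the second barycentric subdivision of $\mathcal S$ has a subcomplex $V'\subset N_{270}(K')$ that is a solid torus whose core has type $[K]$. By Theorem \ref{thm:core}, $V'$ has a core $J$ that is a simple closed edge path in the $53$rd barycentric subdivision $\mathcal S^{(53)}$.

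The triangulation $\mathcal S^{(53)}$ is periodic and independent of $K$, so the volumes of its tetrahedra have an absolute positive lower bound. Every edge of $J$ belongs to one of its tetrahedra in $V'\subset N_w(K)$. Therefore $J$ has at most $C_1\Vol N_w(K)$ edges, for an absolute constant $C_1$. Lemma \ref{lem:round}, applied to $\mathcal S^{(53)}$, rounds $J$ to a knot $K^*\subset N_{271}(K')$ with
\[
\tau(K^*)\ge\tau_0,\qquad\Len(K^*)\le\ell_0C_1\Vol N_w(K).
\]
Here $\tau_0$ and $\ell_0$ are absolute constants, which proves the theorem.
\end{proof}

\begin{cor}\label{cor:compare}
After enlarging $C$, every knot $K$ satisfies
\[
\Rop[K]\le C\,\frac{\Len(K)}{d(K)}\qquad\text{and}\qquad\Rop[K]\le C\left(\frac{\diam K}{d(K)}\right)^3 .
\]
For every knot type $\mathcal K$, the infimum of $\Len/d$ over $\mathcal K$ lies between $C^{-1}\Rop\mathcal K$ and $\frac12\Rop\mathcal K$. The same is true of the infimum of $\Len/\sigma_k$ over $C^{1,1}$ representatives, for every $k\ge2$.
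\end{cor}

\begin{proof}
Apply Theorem \ref{thm:rope} with $w=d=d(K)$. The knot is covered by at most $\Len(K)/d+1\le\frac32\Len(K)/d$ balls of radius $d$. The concentric balls of radius $2d$ cover $N_d(K)$, so $\Vol N_d(K)\le16\pi d^2\Len(K)$. Also $N_d(K)$ lies in a ball of radius $\diam K+d\le2\diam K$. This gives the two inequalities.

By \eqref{eqn:thickness}, we have $2\tau=\sigma_2\le\sigma_k\le d$ for $k\ge2$. Together with the first inequality, this gives the remaining assertions.
\end{proof}

\begin{cor}\label{cor:finite}
There is an absolute constant $C$ such that, for every $v\ge1$, at most $C^v$ knot types have a representative $K$ for which one of the quantities
\[
\frac{\Vol N_{d(K)}(K)}{d(K)^3},\qquad\frac{\Len(K)}{d(K)},\qquad\left(\frac{\diam K}{d(K)}\right)^3
\]
is at most $v$. Each of these types has crossing number at most $Cv^{4/3}$.
\end{cor}

\begin{proof}
By the preceding two proofs, each such nontrivial type is represented by a closed edge path in $\mathcal S^{(53)}$ with at most a constant times $v$ edges. This triangulation has bounded vertex degrees and finitely many orbits of vertices under $3\Z^3$. So the number of such paths, up to translation, is at most exponential in $v$. The bound on crossing number follows from the ropelength bound and \cite{BS}.
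\end{proof}

\begin{rem}
Corollary \ref{cor:compare} shows that the linear bound in $\Len/d$ has the right order for every knot type. The exponent $3$ in the diameter bound cannot be lowered either. The connected sum of $m$ trefoils can be tied with unit thickness in a ball of radius $O(m^{1/3})$. Its bridge number is $m+1$, so its total curvature, and hence its ropelength, is at least $2\pi(m+1)$.
\end{rem}

\section{Invariance under Hausdorff Perturbation}\label{sec:rigid}

We finish by showing that the knot type is determined by the coarse position of the curve. The argument traps one torus inside a product region, as in the isotopy criterion of Chazal and Cohen-Steiner \cite{CC}. It uses only Sections \ref{sec:back} and \ref{sec:smooth}.

\begin{thm}\label{thm:rigid}
If the Hausdorff distance between two knots $K_0$ and $K_1$ is less than $\frac14\min\{b(K_0),b(K_1)\}$, then $[K_0]=[K_1]$.
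\end{thm}

\begin{proof}
By Lemma \ref{lem:approx}, we may assume that both knots are smooth. There is nothing to prove if both are trivial, so assume that $K_0$ is nontrivial. Choose $\delta>0$ and $r>\delta$ such that the Hausdorff distance is at most $\delta$ and $r+\delta<\frac12\min\{b(K_0),b(K_1)\}$.

Apply Theorem \ref{thm:tube} to $K_1$, with a radius between $\delta$ and $r$. Apply it also to $K_0$, with a radius slightly greater than $r+\delta$. We obtain submanifolds $U_1$ and $U_0$ with
\[
K_0\subset N_\delta(K_1)\subset\Int U_1,\qquad U_1\subset N_r(K_1)\subset N_{r+\delta}(K_0)\subset\Int U_0 .
\]
Since $K_0$ is nontrivial, $U_0$ is a punctured tube about $K_0$, obtained from a solid torus $V_0$. The knot $K_0$ is not null-homotopic in $V_0$, so it is not null-homotopic in $U_1$. Hence $U_1$ is not simply connected. It is therefore a punctured tube about $K_1$, obtained from a solid torus $V_1$.

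The torus $\partial V_0$ is disjoint from $U_1$, so it lies either in a puncture of $U_1$ or outside $V_1$. The punctures of $U_1$ are balls disjoint from $K_0$, and such a ball cannot contain a peripheral torus of $K_0$. So $\partial V_0$ lies outside $V_1$, while $K_0$ lies inside. Thus $\partial V_1$ is a torus in $\Int V_0\setminus K_0$ that separates $K_0$ from $\partial V_0$. By Lemma \ref{lem:tori}(3), it is peripheral for $K_0$. The side of $\partial V_1$ containing $K_0$ is $V_1$, so $K_0$ and $K_1$ are both cores of $V_1$. Any two cores of a solid torus are isotopic.
\end{proof}

\end{document}
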